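# Staggered Copy Policies for Inventory Systems with Pricing, Assembly and Lead Times: Near-Optimality in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic review inventory systems in which orders have lead times and the decision maker can act on demand, by setting prices or by choosing which requests to fill. This class contains the joint pricing and inventory problem with backlogging, and the assemble-to-order system with lost sales and non-identical lead times. We propose the staggered copy policy, which averages time-shifted copies of a policy for a virtual system. For any fixed number of stocked items and any fixed $\varepsilon>0$, we prove that its average cost is within a factor $1+\varepsilon$ of optimal. The running time is polynomial in the lead times, the input size, and two ratios of demand and cost parameters. We also prove, for any number of items, that stretching the lead times by a factor $\alpha$ costs no more than multiplying the holding and backlog costs by $\alpha$.

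## 1. Introduction

A firm that is waiting for its orders can often influence demand in the meantime. It can raise the price when stock runs low, or reserve a scarce component for its most profitable product. Two standard models of this situation are the joint pricing and inventory problem and the assemble-to-order system with lost sales. In both, an optimal decision depends on every order in transit, so dynamic programming takes time exponential in the lead time.

For the pricing problem, good policies are known at both ends of the range of lead times. Without a lead time, a base-stock list price policy is optimal (Federgruen and Heching 1999). When the lead time grows and all other parameters stay fixed, a constant order combined with dynamic pricing is asymptotically optimal (Chen et al. 2024).

One could use dynamic programming for short lead times and constant orders for long ones. This does not give an efficient algorithm, because the lead time from which constant orders work well depends on the cost parameters and can be large. We know of no efficient policy with a worst-case guarantee for all lead times, either for the pricing problem or for assemble-to-order systems with lost sales.

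This paper gives an approximation scheme for both problems. It rests on the *staggered copy* policy. We simulate many copies of a policy and let each serve a small share of the market. Every copy pauses now and then, and the pauses are staggered so that the same number of copies is active in each period. The orders of a paused copy keep travelling, so the copy experiences a shorter lead time than the real one. The only price of a pause is the cost of carrying the copy's stock through it. A small fraction of well-placed pauses turns out to remove the curse of dimensionality.

Our contributions are as follows:

1. We construct the staggered copy policy and show that it performs as well as any policy for a virtual system with pauses, up to a vanishing term (Theorem 1).
2. We show that longer lead times are no worse than proportionally higher holding and backlog costs (Theorem 2).
3. We show that the virtual system can be solved to any additive accuracy in time polynomial in the lead times (Section 5).
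4. We obtain a $(1+\varepsilon)$-approximation for any fixed number of stocked items, with arbitrary lead times and any number of products (Theorem 3 and Corollary 1). The guarantee holds even after the cost of the deterministic system is subtracted.

The scheme is pseudo-polynomial, since its running time depends polynomially on ratios of model parameters and not on their logarithms. The degree of the polynomial is large, and we make no claim about practical speed.

## 2. Brief Literature Review

Pang et al. (2012) characterize the structure of optimal pricing and ordering with a lead time, and Bernstein et al. (2016) propose a heuristic that performs well numerically. The closest result to ours is the asymptotic optimality theorem of Chen et al. (2024). Bai et al. (2023) prove a theorem of that type for a class of Markov decision processes with long lead times.

For assemble-to-order systems with backlogging, Reiman et al. (2023) give asymptotically optimal policies. DeValve and Myles (2025) give a constant-factor guarantee for networks with backlogging, under a condition on the costs. Structural results with lost sales, such as those of Nadar et al. (2014), assume exponential production times. Goldberg et al. (2021) survey the asymptotic literature.

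Guarantees for all lead times are available for a single item with exogenous demand. Levi et al. (2008) obtain a factor 2 for lost sales, and Hu (2026) obtains $e/(e-1)$ for dual sourcing. Xin (2022) and Tong and Xu (2026) give asymptotic factors when lead time and shortage cost grow in proportion. Chen et al. (2014) give a pseudo-polynomial additive scheme for lost sales with a fixed lead time.

Several of our tools have precedents. Weinberger and Ordentlich (2002) interleave copies of a prediction algorithm to absorb a delay, with one copy active at a time. Averaging over the shifts of a sparse pattern of cuts is the technique of Baker (1994). Our lower bound conditions on the past before a time window, as in Xin and Goldberg (2016).

Nested approximate subgradients are used by Swamy and Shmoys (2012) and Lan and Zhou (2021), at a cost exponential in the number of stages. Reusing cuts at nearby states underlies the analysis of Lan (2022), at a cost exponential in the dimension. In our problem both the number of stages and the dimension are large, and the pauses are what allows these two methods to be combined.

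## 3. Model

There are $n$ divisible items. Item $i$ is ordered from an uncapacitated supplier with lead time $L_i\in\mathbb N_0$. We put $\ell_i=L_i+1$ and $\ell=\max_i\ell_i$. The uncertainty in period $t$ is a *scenario* $\omega_t$. Scenarios are i.i.d. on a finite set $\Omega$ with probabilities $p(\omega)>0$. The $\sigma$-field $\mathcal F_t$ is generated by $\omega_1,\dots,\omega_t$, and is trivial for $t\le0$.

Demand is managed through *plans*. A plan $z=(f^z(\omega),d^z(\omega))_{\omega\in\Omega}$ lists an operating cost $f^z(\omega)\in[0,1]$ and a consumption vector $d^z(\omega)\in[0,1]^n$ for each scenario. The available plans form a polytope $Z$, given as the projection of a system of rational linear inequalities.

In period $t$ a policy selects an $\mathcal F_{t-1}$-measurable plan $z_t\in Z$. We write $f_t=f^{z_t}(\omega_t)$ and $D_t=d^{z_t}(\omega_t)$. The order of item $i$ that arrives at the start of period $t$ is $q_{i,t}\ge0$. It is placed $L_i$ periods earlier, so it is $\mathcal F_{t-\ell_i}$-measurable, and $q_{i,t}=0$ for $t\le L_i$. The net stock evolves as

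$$x_t=x_{t-1}+q_t-D_t,\qquad x_0=0. \tag{1}$$

The stock cost is $G(x)=\sum_i(h_ix_i^++b_ix_i^-)$, with $h_i\in[0,1]$ and $b_i\in(0,1]\cup\{\infty\}$. The value $b_i=\infty$ forbids backlogging of item $i$. The upper bounds of 1 only fix the units of quantity and money. Note that $G$ is subadditive and positively homogeneous.

**Assumption 1.**

(i) $\mu:=\max_{z\in Z}\min_i\mathbb E\,d_i^z(\omega)>0$. We let $z^\circ$ denote a maximizer.

(ii) If some $b_i=\infty$, then demand can be *refused*. That is, replacing the entry of a plan in any scenario by $(1,0)$ gives another plan.

The cost of a policy $\pi$ is

$$C(\pi)=\limsup_{N\to\infty}\frac1N\sum_{t=1}^N\mathbb E[f_t+G(x_t)].$$

Let $C^*(\alpha)$ be the infimum over all policies, possibly randomized, when $G$ is replaced by $\alpha G$. Put $C^*=C^*(1)$. The cost of the deterministic system is $C^0=\min_{z\in Z}\mathbb E f^z(\omega)$, and we call $C(\pi)-C^0$ the *loss* of $\pi$. Since $\mathbb Ef_t\ge C^0$ in every period,

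$$C^*(\alpha)-C^0\le\alpha\,(C^*-C^0)\qquad\text{for }\alpha\ge1. \tag{2}$$

**Example 1 (joint pricing and inventory).** There is one item, with backlogging. The price determines a mean demand $\lambda$ in an interval. Demand is $\xi_1(\omega)\lambda+\xi_2(\omega)\ge0$, where $\mathbb E\xi_1=1$ and $\mathbb E\xi_2=0$. The expected revenue net of purchase cost is a concave function $R(\lambda)$. The plans are given by

$$d(\omega)=\xi_1(\omega)\lambda+\xi_2(\omega),\qquad \max R-R(\lambda)\le f(\omega)\le1.$$

Then $C^0=0$, and minimizing $C$ maximizes the average profit. We take $R$ piecewise linear. Replacing a general $R$ by an interpolant with error $\delta$ changes the cost of every policy by at most $\delta$.

If only demand is observed, the decision maker can draw $\omega_t$ from its conditional distribution given the observed demand. The drawn scenarios are again i.i.d. with law $p$, and they produce the same stock.

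**Example 2 (assemble-to-order with lost sales).** The items are components, with $b_i=\infty$. A unit of product $j$ uses $A_{ij}\ge0$ units of component $i$, and losing its sale costs $m_j>0$. The demand vector is $\xi(\omega)$. A plan chooses sales $0\le y(\omega)\le\xi(\omega)$, with

$$d(\omega)=Ay(\omega),\qquad m\cdot(\xi(\omega)-y(\omega))\le f(\omega)\le1.$$

Again $C^0=0$. Stock rationing, substitution, and fulfillment from several warehouses are modeled in the same way.

Purchase costs are charged here when an item is consumed. Charging them on ordering adds a multiple of $x_N$ to the cost of $N$ periods, which does not affect our results. Indeed, backlog grows by at most 1 per period, so $(x_{i,N}^-)^2\le2\sum_{t\le N}x_{i,t}^-$. Hence $\mathbb Ex_{i,N}^-=o(N)$ under every policy of finite cost, and our policy will satisfy $\mathbb E|x_{i,N}|=o(N)$.

## 4. Comparison to a virtual system

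We first sketch the idea for a single lead time. Suppose that we have a policy whose orders use information that is $\ell$ periods old, while the real system requires $\ell+1$. Run $\ell+1$ copies of the policy, and let copy $j$ pause in the periods congruent to $j$ modulo $\ell+1$. Then $\ell$ periods of a copy last $\ell+1$ real periods, so its orders can be placed in time.

In each period $\ell$ copies are active, and we give each a share $1/\ell$ of the market. The operating cost does not increase. Stock is held by $\ell+1$ copies, so the stock cost grows by a factor of at most $1+1/\ell$. The rest of this section makes the argument rigorous for any pattern of pauses.

### 4.1. Calendars

**Definition 1.** A *calendar* consists of a horizon $T$, positive integers $w_1,\dots,w_T$, and nondecreasing integer *information times* $\sigma_i(1),\dots,\sigma_i(T)$ for each item, with $(s-\ell)^+\le\sigma_i(s)<s$. We put $w_0=w_T$ and

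$$\varphi(s)=w_0+\dots+w_{s-1}\quad(0\le s\le T+1),\qquad P=\varphi(T)=\sum_{s=1}^Tw_s .$$

The *stretch* of the calendar is $P/T$. The calendar is *relaxed* if $\sigma_i(s)\ge s-\ell_i$ for all $i,s$. It is *implementable* if $\varphi(s)-\varphi(\sigma_i(s))\ge\ell_i$ for all $i,s$.

Thus $w_s-1$ is the length of the pause after virtual period $s$. The *virtual system* of a calendar runs for $T$ periods with dynamics (1). Its plan $z_s$ is $\mathcal F_{s-1}$-measurable and its order $q_{i,s}\ge0$ is $\mathcal F_{\sigma_i(s)}$-measurable. The cost of a virtual policy is

$$J=\mathbb E\sum_{s=1}^T\big[f_s+w_sG(x_s)\big],$$

and $V$ denotes the infimum of $J$.

The first lemma allows us to keep the stock bounded. Its proof is in Appendix A.

**Lemma 1.** *Consider a virtual policy started from an arbitrary stock vector. There is a virtual policy started from zero, with the same plans, whose orders are at most $3\ell$ and whose stock $x'_{i,s}$ lies between $0$ and $x_{i,s}$, with $|x'_{i,s}|\le\ell$. In particular, its cost is no higher on any sample path.*

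**Lemma 2.** *If a calendar with stretch $\alpha$ is relaxed, then $V\le T\,C^*(\alpha)$.*

*Proof.* Take any real policy and any $t\ge0$. Condition on $\mathcal F_t$ and on the randomization of the policy. The order $q_{i,t+s}$ then depends only on $\omega_{t+1},\dots,\omega_{t+s-\ell_i}$. So the decisions in periods $t+1,\dots,t+T$ form a virtual policy started from $x_t$. By Lemma 1,

$$V\le\mathbb E\sum_{s=1}^T\big[f_{t+s}+w_sG(x_{t+s})\big].$$

We average over $t=0,\dots,N-1$. All costs are nonnegative, so

$$V\le\frac1N\sum_{t=1}^{N+T}\mathbb E\big[Tf_t+P\,G(x_t)\big].$$

Let $N\to\infty$ and take the infimum over policies. ∎

### 4.2. The staggered copy policy

Fix an implementable calendar with $T\ge2\ell/\mu$. Fix also a virtual policy with cost $J<\infty$ and $|x_{i,s}|\le\ell$.

Let $t_0=\ell$ if some $b_i=\infty$, and $t_0=0$ otherwise. In periods $1,\dots,t_0$ the real system refuses all demand and receives nothing, so $x_{t_0}=0$. In the formulas below, $\omega_t$ is replaced by an arbitrary fixed scenario for all $t\le t_0$.

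For every integer $o$ we run one copy of the virtual policy. Copy $o$ executes its virtual period $s$ in real period $o+\varphi(s)$, using the scenario of that real period. Denote its plans, orders and stocks by $z^o_s$, $q^o_s$ and $x^o_s$. Exactly $T$ copies are active in each real period. Define

$$\bar z_t=\frac1T\sum_{s=1}^Tz_s^{t-\varphi(s)},\qquad
\bar x_t=\frac1T\sum_{s=1}^T\sum_{j=0}^{w_s-1}x_s^{t-\varphi(s)-j},$$

$$\bar q_t=\frac1T\Big(\sum_{s=1}^Tq_s^{t-\varphi(s)}-x_T^{t-\varphi(T+1)}\Big).$$

The last term of $\bar q_t$ cancels the final stock of a copy that has finished. It can make $\bar q_t$ slightly negative. To absorb this, we give a small weight to a base-stock policy that uses the plan $z^\circ$. Writing $d^\circ=d^{z^\circ}$, its orders and stocks are

$$q^\circ_{i,t}=d_i^\circ(\omega_{t-\ell_i}),\qquad x^\circ_{i,t}=\ell_i-\sum_{j=0}^{\ell_i-1}d_i^\circ(\omega_{t-j})\in[0,\ell].$$

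With $\theta=2\ell/(\mu T)$, put

$$(\tilde z_t,\tilde q_t,\tilde x_t)=(1-\theta)(\bar z_t,\bar q_t,\bar x_t)+\theta(z^\circ,q^\circ_t,x_t^\circ).$$

**Definition 2.** The *staggered copy policy* uses the plan $\tilde z_t$ in each period $t>t_0$. With $e_t=x_t-\tilde x_t$, it orders

$$q_{i,t}=(\tilde q_{i,t}-e_{i,t-1})^+\qquad\text{for }t>\max\{t_0,L_i\}, \tag{3}$$

and nothing before.

Rule (3) raises the expected stock at the arrival of the order to the expected value of $\tilde x_{i,t-1}+\tilde q_{i,t}$, if possible. It is the projected inventory level rule of van Jaarsveld and Arts (2024), applied with a moving target.

**Theorem 1.** *The staggered copy policy $\pi$ is feasible, and*

$$C(\pi)\le\frac JT+\frac{6n\ell^2}{\mu^2T}.$$

*Proof.* We first check the timing. The plan $z_s^{t-\varphi(s)}$ depends only on scenarios before period $t$, and $Z$ is convex. So $\tilde z_t$ is an $\mathcal F_{t-1}$-measurable plan.

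The order $q_{i,s}^{t-\varphi(s)}$ depends on scenarios up to period $t-\varphi(s)+\varphi(\sigma_i(s))\le t-\ell_i$. The stock $x_T^{t-\varphi(T+1)}$ depends on scenarios up to period $t-w_T$. Since $\sigma_i(1)=0$, we have $w_T=\varphi(1)-\varphi(0)\ge\ell_i$. Hence $\tilde q_{i,t}$ is $\mathcal F_{t-\ell_i}$-measurable.

Next we check the stock balance:

$$
\begin{aligned}
\bar x_t-\bar x_{t-1}&=\frac1T\sum_{s=1}^T\Big(x_s^{t-\varphi(s)}-x_s^{t-\varphi(s+1)}\Big)\\
&=\frac1T\Big(\sum_{s=1}^T\big(x_s^{t-\varphi(s)}-x_{s-1}^{t-\varphi(s)}\big)-x_T^{t-\varphi(T+1)}\Big)\\
&=\bar q_t-d^{\bar z_t}(\omega_t).
\end{aligned}
$$

The first equality telescopes the sum over $j$. The second shifts the index $s$ and uses that every copy starts from zero. The third holds because all active copies see the scenario $\omega_t$, and $d^z$ is linear in $z$.

The base-stock quantities satisfy the same balance, and therefore so do $\tilde x$, $\tilde q$ and $\tilde z$. It follows that

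$$e_t=e_{t-1}+q_t-\tilde q_t\qquad\text{for }t>t_0.$$

The vector $e_{t_0}=-\tilde x_{t_0}$ is deterministic. By induction, $q_{i,t}$ and $e_{i,t}$ are $\mathcal F_{t-\ell_i}$-measurable, so the orders can be placed in time. For $t>\max\{t_0,L_i\}$, rule (3) gives

$$e_{i,t}=(e_{i,t-1}-\tilde q_{i,t})^+\ge0. \tag{4}$$

If $b_i=\infty$, then $t_0>L_i$, and $\tilde x_{i,t}\ge0$ because $J<\infty$. Thus $x_{i,t}\ge0$ in every period, and the policy is feasible.

We now bound the surplus $e_{i,t}$. Since $\bar q_{i,t}\ge-\ell/T=-\theta\mu/2$, we have

$$\tilde q_{i,t}\ge\theta\big(d_i^\circ(\omega_{t-\ell_i})-\mu/2\big).$$

For large $t$, the right side is independent of $e_{i,t-1}\ge0$, has mean at least $\theta\mu/2$, and is at most $\theta$ in absolute value. We substitute it into (4) and square, as in Kingman (1962):

$$\mathbb Ee_{i,t}^2\le\mathbb Ee_{i,t-1}^2-\theta\mu\,\mathbb Ee_{i,t-1}+\theta^2 .$$

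Summing over $t$ shows that the long-run average of $\mathbb Ee_{i,t}$ is at most $\theta/\mu$. It also shows that $\mathbb Ee_{i,t}^2=O(t)$, so $\mathbb E|x_{i,t}|=o(t)$.

Finally, for large $t$ each copy that appears in $\bar z_t$ or $\bar x_t$ has seen only i.i.d. scenarios. It therefore has the law of the virtual policy. Linearity of $f^z$ in $z$ and sublinearity of $G$ give

$$\mathbb E[f_t+G(x_t)]\le\frac JT+\theta(1+n\ell)+\sum_i\mathbb Ee_{i,t}.$$

Hence $C(\pi)\le J/T+\theta(1+n\ell+n/\mu)\le J/T+3n\ell\theta/\mu$, which is the claim. ∎

### 4.3. Scaling in the lead times

Lemma 2 and Theorem 1 can be applied to two different vectors of lead times, which we indicate by a subscript.

**Theorem 2.** *Let $\alpha\ge1$, and suppose that $L_i'+1\le\alpha(L_i+1)$ for all $i$. Then $C^*_{L'}\le C^*_L(\alpha)$. In particular, the optimal loss under $L'$ is at most $\alpha$ times the optimal loss under $L$.*

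*Proof.* So far we have used $\ell$ only as an upper bound on the $\ell_i$. Let it be an upper bound for both vectors. Put

$$\sigma_i(s)=(s-\ell_i)^+,\qquad w_s=\lfloor\alpha(s+1)\rfloor-\lfloor\alpha s\rfloor\quad(1\le s<T),\qquad w_T=\ell .$$

This calendar is relaxed for $L$. If $\sigma_i(s)=0$, then $\varphi(s)-\varphi(0)\ge\ell\ge L_i'+1$. Otherwise $\varphi(s)-\varphi(\sigma_i(s))\ge\lfloor\alpha\ell_i\rfloor\ge L_i'+1$. So the calendar is implementable for $L'$, and its stretch $\alpha_T$ tends to $\alpha$ as $T\to\infty$.

Lemmas 1 and 2 and Theorem 1 now give

$$C^*_{L'}\le C_L^*(\alpha_T)+O(1/T)\le\max\{1,\alpha_T/\alpha\}\,C_L^*(\alpha)+O(1/T).$$

Let $T\to\infty$. The last assertion follows from (2). ∎

## 5. Computational aspects

We now choose a calendar whose virtual system is tractable. We count arithmetic operations. Euclidean projection onto $Z$ is a convex quadratic program, which can be solved in polynomial time (Kozlov et al. 1980).

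### 5.1. A dyadic calendar

Fix $\varepsilon\in(0,1]$, and let $K$ be the smallest power of two with $K\ge(n+1)/\varepsilon$. Each item gets two time scales:

- Its *review interval* $r_i$ is the largest power of two not exceeding $\max\{1,\ell_i/(2K)\}$.
- Its *cycle length* $c_i$ is the smallest power of two that is at least $K\ell_i$.

Then $r_i$ divides $c_i$, and $c_i/r_i<8K^2$. Let $T$ be a multiple of all $c_i$, and define

$$\sigma_i(s)=\max\Big\{r_i\Big\lceil\frac{s-\ell_i}{r_i}\Big\rceil,\ c_i\Big\lfloor\frac{s-1}{c_i}\Big\rfloor\Big\},\qquad
w_s=1+\mathbf 1\{K\mid s\}+\sum_{i=1}^n\ell_i\mathbf 1\{c_i\mid s\}.$$

In words, item $i$ is ordered only at multiples of $r_i$, and none of its orders is outstanding when one of its cycles ends. The short pauses pay for the first property, and the long pauses pay for the second.

**Lemma 3.** *These data form a relaxed and implementable calendar with stretch at most $1+\varepsilon$.*

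The proof is a direct verification and is given in Appendix B.

### 5.2. Approximate subgradients

Let $G_M$ be $G$ with every infinite $b_i$ replaced by a number $M\ge1$. The *penalized problem* is the virtual problem with stock cost $G_M$ and orders restricted to $[0,3\ell]$. By Lemma 1, its optimal value is at most $V$.

The state at the end of virtual period $s$ is $v=(x,Q)$. Here the *pipeline* $Q$ lists the orders $q_{i,j}$ with $\sigma_i(j)<s<j$. A decision $\zeta=(u,z)$ consists of the list $u$ of orders with $\sigma_i(j)=s$ and the plan $z$ for period $s+1$. It ranges over a set $\mathcal A_s$, which is the product of a box and $Z$ and does not depend on the state. The entries of $(Q,u)$ split into the arrivals $q$ of period $s+1$ and the next pipeline $Q'$.

With $x^\omega=x+q-d^z(\omega)$, the value functions satisfy $V_T=0$ and

$$V_s(v)=\min_{\zeta\in\mathcal A_s}\Phi_s(v,\zeta),$$

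$$\Phi_s(v,\zeta)=\sum_\omega p(\omega)\big[f^z(\omega)+w_{s+1}G_M(x^\omega)+V_{s+1}(x^\omega,Q')\big].$$

These functions are finite and convex for all real arguments. Changing one coordinate of $v$, while keeping all later decisions, shifts the later stock of one item by the same amount. Hence $V_s$ is $\Lambda$-Lipschitz in the 1-norm, with $\Lambda=MP$.

A vector $g$ is a *$\gamma$-subgradient* of $V_s$ at $v$ if $V_s(v')\ge V_s(v)+g\cdot(v'-v)-\gamma$ for all $v'$. The Lipschitz property forces $\|g\|_\infty\le\Lambda$.

Fix $\eta\in(0,1]$. The number $S=nT+(n+1)|\Omega|$ bounds the dimension of $\mathcal A_s$. Put

$$a=\frac{\eta}{8\Lambda^2S},\qquad I=\Big\lceil\frac{72\,\ell^2\Lambda^2S^2}{\eta^2}\Big\rceil .$$

**Procedure $\mathrm{Step}(s,v)$.** If $s=T$, return the zero vector. Otherwise start from a fixed $\zeta_1\in\mathcal A_s$ and do the following for $k=1,\dots,I$.

1. Compute $Q'$ and all $x^\omega$ for the decision $\zeta_k$. Round each $x^\omega$ to a nearest point $\hat x^\omega$ of the lattice $\frac{\eta}{n\Lambda}\mathbb Z^n$. Call $\mathrm{Step}(s+1,(\hat x^\omega,Q'))$ for every $\omega$.
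2. Apply the chain rule to $\Phi_s$ at $(v,\zeta_k)$. Use exact subgradients of $G_M$, and use the vectors just returned in place of subgradients of $V_{s+1}$. Let $g_k$ and $g_k'$ be the components of the result that belong to $v$ and to $\zeta$.
3. Let $\zeta_{k+1}$ be the projection of $\zeta_1-a(g_1'+\dots+g_k')$ onto $\mathcal A_s$.

Return the average $\bar g$ of $g_1,\dots,g_I$ and the average $\bar\zeta$ of $\zeta_1,\dots,\zeta_I$. All ties are broken deterministically. Results are stored, so that no call is executed twice.

**Lemma 4.** *Let $\gamma_s=2(T-s)\eta$. Then $\bar g$ is a $\gamma_s$-subgradient of $V_s$ at $v$, and $\Phi_s(v,\bar\zeta)\le V_s(v)+\gamma_s$. The virtual policy that always plays $\bar\zeta$ has penalized cost at most $V+2T^2\eta$.*

*Proof.* We use backward induction on $s$. Rounding moves the state by at most $\eta/(2\Lambda)$ in the 1-norm. So a $\gamma_{s+1}$-subgradient at $(\hat x^\omega,Q')$ is a $(\gamma_{s+1}+\eta)$-subgradient at $(x^\omega,Q')$. Therefore, for all $v'$ and $\zeta$,

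$$\Phi_s(v',\zeta)\ge\Phi_s(v,\zeta_k)+g_k\cdot(v'-v)+g_k'\cdot(\zeta-\zeta_k)-\gamma_{s+1}-\eta. \tag{5}$$

The iteration in step 3 is follow-the-regularized-leader with regularizer $\|\zeta-\zeta_1\|_2^2/(2a)$. For every $\zeta\in\mathcal A_s$ it satisfies (Shalev-Shwartz 2012, Theorem 2.11)

$$\sum_{k=1}^Ig_k'\cdot(\zeta_k-\zeta)\le\frac{\|\zeta-\zeta_1\|_2^2}{2a}+a\sum_{k=1}^I\|g_k'\|_2^2 .$$

The entries of $g'_k$ are at most $2\Lambda$ in absolute value, and $\|\zeta-\zeta_1\|_2^2\le9\ell^2S$. So the right side is at most $I\eta$.

We average (5) over $k$, use convexity of $\Phi_s$, and minimize over $\zeta\in\mathcal A_s$. This yields

$$V_s(v')\ge\Phi_s(v,\bar\zeta)+\bar g\cdot(v'-v)-\gamma_s .$$

Taking $v'=v$ gives the bound on $\Phi_s(v,\bar\zeta)$. Using $\Phi_s(v,\bar\zeta)\ge V_s(v)$ gives the subgradient property. Along a trajectory the errors add up to $\sum_s\gamma_s\le2T^2\eta$. ∎

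### 5.3. Running time

The procedure has recursion depth $T$, and its pipelines have up to $n\ell$ entries. The next lemma shows that it nevertheless meets few distinct arguments. Put

$$H=\Big(1+\frac{8n\ell T\Lambda}{\eta}\Big)^n,\qquad B=(1+8K^2)^n .$$

The exponent $B$ depends only on $n$ and $\varepsilon$.

**Lemma 5.** *A call of $\mathrm{Step}$ at any state reachable in the penalized problem generates at most $TH(HI)^B$ distinct further calls.*

*Proof.* In one period each coordinate of the stock changes by at most $4\ell$, rounding included. So all stock arguments lie in $[-4\ell T,4\ell T]^n$, which contains at most $H$ lattice points. It remains to count the pipelines at a given time $s$.

Call $\tau$ an *$i$-parent* of $s$ if $r_i$ divides $\tau$ and $c_i\lfloor s/c_i\rfloor\le\tau<s$. There are fewer than $8K^2$ such times. Every entry $q_{i,j}$ of the pipeline at time $s$ was chosen at an $i$-parent of $s$. This holds because $\sigma_i(j)<s$ is a multiple of $r_i$, and

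$$\sigma_i(j)\ge c_i\lfloor(j-1)/c_i\rfloor\ge c_i\lfloor s/c_i\rfloor .$$

Call $\tau$ an *ancestor* of $s$ if it can be reached from $s$ by a chain of parents. We claim that $s$ has at most $B$ ancestors.

Suppose that $\tau$ is an $i$-parent of $s$, that $\tau'$ is an $i'$-parent of $\tau$, and that $c_{i'}\ge c_i$. Then $c_i$ divides $c_{i'}$. Since $\lfloor\tau/c_i\rfloor=\lfloor s/c_i\rfloor$, we also have $\lfloor\tau/c_{i'}\rfloor=\lfloor s/c_{i'}\rfloor$. Hence $\tau'$ is itself an $i'$-parent of $s$.

Along a shortest chain the cycle lengths therefore decrease strictly. Such a chain is specified by a subset of the items and one of fewer than $8K^2$ choices for each item in the subset. This proves the claim.

Now consider a sequence of nested calls leading from the initial call to a call at time $s$. Label each earlier call by its stock argument and its current iteration number $k$. At each time there are at most $HI$ possible labels. The procedure is deterministic, so the orders chosen at time $\tau$ are determined by the label and the pipeline at $\tau$.

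By induction, the pipeline at $s$ is determined by the initial call and the labels at the ancestors of $s$. So there are at most $(HI)^B$ pipelines at each time. ∎

Each distinct call needs $I$ projections and $I|\Omega|$ look-ups. The numbers involved stay short. The returned vectors are averages of stock cost coefficients, with weights $1/I$ and $p(\omega)$, nested at most $T$ deep. Each iterate is a single projection of a sum of such vectors.

The last lemma restores the ban on backlogging. Its proof is in Appendix C.

**Lemma 6.** *Let $\delta\in(0,1]$ and $M=\lceil24n^3\ell^2T/\delta^2\rceil$. A virtual policy with penalized cost at most $V+\delta T$ can be converted into a virtual policy with $|x_{i,s}|\le\ell$ and cost $J\le V+3\delta T$. The conversion takes polynomial time per period.*

## 6. Near-optimality in polynomial time

We can now prove the main result.

**Theorem 3.** *Fix $n$ and $\varepsilon\in(0,1]$. Under Assumption 1, for all lead times and every $\delta\in(0,1]$, there is a staggered copy policy $\pi$ with*

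$$C(\pi)\le C^*(1+\varepsilon)+\delta\le C^0+(1+\varepsilon)(C^*-C^0)+\delta .$$

*Here $C^*(1+\varepsilon)$ is the optimal cost with stock cost $(1+\varepsilon)G$. A deterministic algorithm computes the decisions of $\pi$ in each period in time polynomial in $\ell$, $1/\mu$, $1/\delta$ and the input size.*

*Proof.* Put $\delta'=\delta/4$. Use the dyadic calendar, with $T$ the smallest multiple of all $c_i$ that is at least $6n\ell^2/(\mu^2\delta')$. Take $M$ from Lemma 6 with $\delta'$ in place of $\delta$, and take $\eta=\delta'/(2T)$.

Lemmas 4 and 6 give a virtual policy with $|x_{i,s}|\le\ell$ and $J\le V+3\delta'T$. For its staggered copy policy,

$$C(\pi)\le\frac JT+\delta'\le\frac VT+\delta\le C^*(1+\varepsilon)+\delta .$$

The first inequality is Theorem 1, and the last follows from Lemmas 2 and 3. The second bound in the statement is (2).

Each real period requires one call of $\mathrm{Step}$ for each of the $T$ active copies. Initializing the copies requires polynomially many further calls. The numbers $T$, $\Lambda$, $I$ and $H$ are polynomial in the stated quantities, and $B$ is a constant. Lemma 5 completes the proof. ∎

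For a single item, the degree of the polynomial is $O(\varepsilon^{-2})$.

The additive term can be removed. Define the *newsvendor loss*

$$\kappa=\min_{x\in\mathbb R^n,\ z\in Z}\mathbb E\big[f^z(\omega)+G(x-d^z(\omega))\big]-C^0 .$$

It is the value of a linear program and does not depend on the lead times.

**Corollary 1.** *Fix $n$ and $\varepsilon\in(0,1]$, and suppose that $\kappa>0$. There is a policy with*

$$C(\pi)-C^0\le(1+\varepsilon)(C^*-C^0),$$

*and hence $C(\pi)\le(1+\varepsilon)C^*$. Its decisions are computed in time polynomial in $\ell$, $1/\mu$, $1/\kappa$ and the input size.*

*Proof.* Under any policy, $x_{t-1}+q_t$ and $z_t$ are fixed before $\omega_t$ is drawn. Hence $C^*-C^0\ge\kappa$. Apply Theorem 3 with accuracy $\varepsilon/2$ and $\delta=\min\{1,\varepsilon\kappa/2\}$. ∎

In our two examples, $1/\mu$ compares maximum demand with mean demand, and $\kappa$ has a simple lower bound. Write $\operatorname{dev}(X)=\min_y\mathbb E|X-y|$. In Example 1, $G(x)\ge\min\{h,b\}|x|$ gives

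$$\kappa\ge\min\{h,b\}\,\min_\lambda\operatorname{dev}(\xi_1\lambda+\xi_2).$$

In Example 2, each unit by which the stock of component $i$ exceeds its demand costs at least $h_i$. Each unit by which it falls short costs at least $\min_{j:A_{ij}>0}m_j/A_{ij}$. So for every component $i$,

$$\kappa\ge\min\Big\{h_i,\ \min_{j:A_{ij}>0}\frac{m_j}{A_{ij}}\Big\}\operatorname{dev}\big((A\xi)_i\big).$$

The running time therefore stays polynomial when cost ratios and demand volumes grow polynomially with the lead times. Results that fix these parameters and let the lead time grow do not cover such instances.

## 7. Conclusion

Staggered copies convert lead time into holding cost. This conversion yields an approximation scheme for joint pricing and inventory control, and for assemble-to-order systems with lost sales and a fixed number of components. Its running time is polynomial in the lead times.

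Three questions remain open. The first is whether the dependence on $1/\mu$ and $1/\kappa$ can be made logarithmic. The second is whether the running time can be polynomial in $1/\varepsilon$. The third concerns a growing number of items, for which Theorems 1 and 2 still hold but the lattice of Section 5 becomes too large.

## Technical proofs

### A. Proof of Lemma 1

Fix an item and drop its index. Put

$$U_s=x_0+q_1+\dots+q_s,\qquad O_s=D_1+\dots+D_s,\qquad O_0=0,$$

so that $x_s=U_s-O_s$. Let $U'_0=0$, and for $s\ge1$ let

$$U'_s=\min\big\{\max\{U_s,O_{\sigma(s)}\},\ O_{\sigma(s)}+\ell\big\}.$$

Both $U_s$ and $O_{\sigma(s)}$ are nondecreasing in $s$ and $\mathcal F_{\sigma(s)}$-measurable. Also $U_1'\ge0$. Hence $q'_s=U'_s-U'_{s-1}$ is a feasible virtual order. We keep the plans, as functions of the scenarios, so the new stock is $x'_s=U'_s-O_s$.

Since $s-\sigma(s)\le\ell$, the interval $[O_{\sigma(s)},O_{\sigma(s)}+\ell]$ contains $O_s$. The point $U'_s$ is the projection of $U_s$ onto this interval. It therefore lies between $U_s$ and $O_s$, and within distance $\ell$ of $O_s$. So $x'_s$ lies between $0$ and $x_s$, and $|x'_s|\le\ell$. Finally, $q'_s=x'_s-x'_{s-1}+D_s\le2\ell+1\le3\ell$. ∎

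### B. Proof of Lemma 3

Both terms in the definition of $\sigma_i(s)$ are nondecreasing in $s$. The first lies in $[s-\ell_i,\ s-\ell_i+r_i-1]$, where $r_i\le\ell_i$. The second lies in $[0,s-1]$. So we have a relaxed calendar. Its stretch is

$$1+\frac1K+\sum_i\frac{\ell_i}{c_i}\le1+\frac{n+1}K\le1+\varepsilon .$$

For implementability, write $\sigma=\sigma_i(s)$. If $c_i$ divides $\sigma$, then $\varphi(s)-\varphi(\sigma)\ge w_\sigma\ge\ell_i$. This includes $\sigma=0$, because $w_0=w_T$ and $c_i$ divides $T$.

Otherwise $\sigma$ equals the first term, so $s-\sigma\ge\ell_i-r_i+1$. If $r_i=1$, we are done. If $r_i>1$, then $\ell_i\ge2Kr_i$, so $s-\sigma\ge Kr_i$. The integers $\sigma,\dots,s-1$ then contain at least $r_i$ multiples of $K$. Hence $\varphi(s)-\varphi(\sigma)\ge s-\sigma+r_i\ge\ell_i$. ∎

### C. Proof of Lemma 6

If all $b_i$ are finite, Lemma 1 suffices. So suppose that some $b_i=\infty$.

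Since $P\le2T$, a virtual policy with $|x_{i,s}|\le\ell$ and no forbidden backlog costs at most $T+n\ell P\le3n\ell T$ on every path. Refusing all demand and ordering nothing is such a policy, so $V\le3n\ell T$. The given policy therefore has penalized cost $J_M\le4n\ell T$.

Put $\beta=\delta/(2n)$. Let $\rho$ be the first period in which the given policy has $x_{i,\rho}<-\beta$ for some item with $b_i=\infty$, with $\rho=\infty$ if there is none. We simulate the given policy throughout and follow it with two changes:

- We add $\beta$ to the first order of every item.
- We refuse all demand from period $\rho$ on.

Given $\mathcal F_{s-1}$, the event $\{\rho\le s\}$ depends only on $\omega_s$. By Assumption 1(ii), the modified plans are therefore feasible. An item with $b_i=\infty$ now has nonnegative stock before period $\rho$, and its stock does not decrease afterwards. We then apply Lemma 1, which preserves this nonnegativity and gives $|x_{i,s}|\le\ell$.

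On $\{\rho=\infty\}$, the resulting cost exceeds the penalized cost of the given policy by at most $n\beta P\le\delta T$. On $\{\rho\le T\}$, the resulting cost is at most $3n\ell T$. On this second event the penalized cost is at least $M\beta$, so $\mathbb P(\rho\le T)\le J_M/(M\beta)$. Altogether,

$$J\le J_M+\delta T+\frac{12n^2\ell^2T^2}{M\beta}\le J_M+2\delta T\le V+3\delta T. \qquad ∎$$

## References

Bai X, Chen X, Li M, Stolyar A (2023) Asymptotic optimality of semi-open-loop policies in Markov decision processes with large lead times. *Operations Research*.

Baker BS (1994) Approximation algorithms for NP-complete problems on planar graphs. *Journal of the ACM*.

Bernstein F, Li Y, Shang K (2016) A simple heuristic for joint inventory and pricing models with lead time and backorders. *Management Science*.

Chen W, Dawande M, Janakiraman G (2014) Fixed-dimensional stochastic dynamic programs: An approximation scheme and an inventory application. *Operations Research*.

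Chen X, Stolyar AL, Xin L (2024) Asymptotic optimality of constant-order policies in joint pricing and inventory models. *Mathematics of Operations Research*.

DeValve L, Myles J (2025) Approximation algorithms for dynamic inventory management on networks. *Management Science*.

Federgruen A, Heching A (1999) Combined pricing and inventory control under uncertainty. *Operations Research*.

Goldberg DA, Reiman MI, Wang Q (2021) A survey of recent progress in the asymptotic analysis of inventory systems. *Production and Operations Management*.

Hu M (2026) An $e/(e-1)$ guarantee for capped base-surge or dual-index policies in periodic-review dual-sourcing. arXiv:2612.43377.

Kingman JFC (1962) Some inequalities for the queue GI/G/1. *Biometrika*.

Kozlov MK, Tarasov SP, Khachiyan LG (1980) The polynomial solvability of convex quadratic programming. *USSR Computational Mathematics and Mathematical Physics*.

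Lan G (2022) Complexity of stochastic dual dynamic programming. *Mathematical Programming*.

Lan G, Zhou Z (2021) Dynamic stochastic approximation for multi-stage stochastic optimization. *Mathematical Programming*.

Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Mathematics of Operations Research*.

Nadar E, Akan M, Scheller-Wolf A (2014) Optimal structural results for assemble-to-order generalized M-systems. *Operations Research*.

Pang Z, Chen FY, Feng Y (2012) A note on the structure of joint inventory-pricing control with leadtimes. *Operations Research*.

Reiman MI, Wan H, Wang Q (2023) Asymptotically optimal inventory control for assemble-to-order systems. *Stochastic Systems*.

Shalev-Shwartz S (2012) Online learning and online convex optimization. *Foundations and Trends in Machine Learning*.

Swamy C, Shmoys DB (2012) Sampling-based approximation algorithms for multistage stochastic optimization. *SIAM Journal on Computing*.

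Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

van Jaarsveld W, Arts J (2024) Projected inventory-level policies for lost sales inventory systems: Asymptotic optimality in two regimes. *Operations Research*.

Weinberger MJ, Ordentlich E (2002) On delayed prediction of individual sequences. *IEEE Transactions on Information Theory*.

Xin L (2022) 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models. *Operations Research*.

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Operations Research*.
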